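\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}
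\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Real Fano blow-ups along rational curves]{Real loci of all Fano threefolds of Picard rank two obtained by blowing up a rational curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twelve families of smooth Fano threefolds are obtained by blowing up a smooth rational curve in a threefold of Picard rank one. We determine the real loci of all their real forms: exactly $39$ nonempty diffeomorphism types occur. Seven families were treated by Kineider, and we settle the other five. This includes the open case of quartics on a quadric of signature $(3,2)$, as well as the forms in that family which are not blow-ups over $\R$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

Koll\'ar's work on the real Minimal Model Program strongly restricts the real loci of conic bundles and del Pezzo fibrations; see \cite{Kol99,Kol01}. Fano threefolds escape these methods and have been examined one family at a time. Krasnov treated cubics and intersections of two quadrics \cite{Kra06,Kra18}, and Koll\'ar and Schreyer the orientable real loci in genus $12$ \cite{KS04}. Fanelli and Mangolte studied the number of connected components for geometrically rational Fano threefolds \cite{FM25}.

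Recently, Kineider \cite{Kin26} computed the real loci of the Fano blow-ups of $\P^3$ and of quadric threefolds along smooth rational curves, with one exception: quartics on a quadric of signature $(3,2)$, which are deferred there to later work. The same paper determines the real loci of the two real forms $X_5$ and $Y_5$ of the quintic del Pezzo threefold $V_5$, and lists their blow-ups along conics and cubics as unknown.

We remove this exception, allow any ambient threefold of Picard rank one, and no longer require the blow-up to be defined over $\R$. Put
\[\sS=\S^2\times\S^1,\qquad \sN=\S^2\widetilde\times\S^1,\qquad \sR=\RP^2\times\S^1,\qquad \sT=(\mathbb T^2\cs\RP^2)\times\S^1,\]
and write $kM$ for the connected sum of $k$ copies of $M$. The letters $\sK$, $\sP$ and $\sD$ denote Seifert manifolds over a Klein bottle, a projective plane and a disc with reflector boundary. Their indices are multiplicities of fibres; see Section~\ref{sec:top}.

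\begin{thmmain}\label{main}
Let $X$ be a smooth real Fano threefold with $X(\R)\ne\emptyset$. Suppose that $X_\C$ is the blow-up of a smooth projective threefold of Picard rank one along a smooth rational curve. Then $X(\R)$ is diffeomorphic to a manifold in the corresponding row of Table~\ref{tab}, and every entry of that row occurs.

There are $39$ such manifolds. Each prime summand of each of their components carries one of the geometries $\S^3$, $\S^2\times\R$, $\mathbb E^3$, $\mathbb H^2\times\R$.
\end{thmmain}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{The nonempty real loci. Here $V_d$ is a del Pezzo threefold of degree $d$ and $Q$ is a quadric. The first five rows are proved in this paper; the last seven follow from \cite{Kin26}.}\label{tab}
\begin{tabular}{|c|l|>{\raggedright\arraybackslash}p{10cm}|}
\hline
Family & Centre & Real loci\\ \hline\hline
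2.11 & line in $V_3$ & $\sR\cs k\sN$ $(0\le k\le5)$;\ \ $\sR\cs\RP^3\cs k\sN$ $(0\le k\le4)$;\newline $\sR\sqcup\S^3$;\ \ $\sD_{2,2}$;\ \ $\sD_{2,4}$\\ \hline
2.16 & conic in $V_4$ & $\S^3$;\ \ $\S^3\sqcup\S^3$;\ \ $k\sS$ $(1\le k\le3)$;\ \ $L(4,1)$;\newline $k\sN$ $(1\le k\le4)$;\ \ $\sN\sqcup\S^3$;\ \ $L(4,1)\cs\sN$;\newline $\sR\cs k\sN$ and $\sP_{2,2}\cs k\sN$ $(0\le k\le2)$;\ \ $\sT$\\ \hline
2.19 & line in $V_4$ & $\sR\cs k\sN$ $(0\le k\le2)$;\ \ $\sT$\\ \hline
2.20 & cubic in $V_5$ & $\sR$;\ \ $\sD_{2,3}$;\ \ $\sD_{3,4}$\\ \hline
2.21 & quartic in $Q$ & $\S^3$;\ \ $\sN$;\ \ $2\sN$;\ \ $\sK_1$;\ \ $\sK_2$;\ \ $L(3,1)$;\ \ $\SO_3/\mathfrak A_4$\\ \hline\hline
2.22 & quartic in $\P^3$ & $\RP^3$;\ \ $\RP^3\cs\sN$;\ \ $\sP_{2,4}$\\ \hline
2.26 & cubic in $Q$ & $\sR$;\ \ $\sD_{2,3}$\\ \hline
2.27 & cubic in $\P^3$ & $\sR$\\ \hline
2.29 & conic in $Q$ & $\S^3$;\ \ $\sN$;\ \ $2\sN$;\ \ $\sK_1$\\ \hline
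2.30 & conic in $\P^3$ & $\RP^3$;\ \ $\RP^3\cs\sN$\\ \hline
2.31 & line in $Q$ & $\sR$\\ \hline
2.33 & line in $\P^3$ & $\sR$\\ \hline
\end{tabular}
\end{table}

The cases left open in \cite{Kin26} have the following answers.

\begin{thmmain}[Reduced version of Theorem~\ref{th:Q}]\label{mainB}
Let $c$ be a real twisted quartic with real points on a smooth quadric $Q$ of signature $(3,2)$. The class of $c(\R)$ in $H_1(Q(\R);\Z)\simeq\Z$ is $0$, $\pm2$ or $\pm4$, and the real locus of $\Bl_cQ$ is respectively $2\sN$, $\sK_1$ or $\sK_2$.
\end{thmmain}

\begin{thmmain}[Reduced version of Theorem~\ref{th:V5}]
Blowing up a real twisted cubic gives the real locus $\sR$ in $X_5$, and $\sD_{2,3}$ or $\sD_{3,4}$ in $Y_5$. Blowing up a smooth conic with real points gives $\RP^3\cs\sN$ in $X_5$, and $\sP_{2,4}$ in $Y_5$.
\end{thmmain}

Family 2.21 also contains real forms of real Picard rank one. These are end products of the Minimal Model Program. Their nonempty real loci were known to be connected \cite[Section~3]{FM25}; we show that they are exactly $\S^3$, $L(3,1)$ and $\SO_3/\mathfrak A_4$.

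Our method is to deform the pair formed by the threefold and the curve. Often we reach a pair with a circle action, possibly singular at non-real points, and Kineider's description of the blow-up of a Seifert fibre applies. Otherwise we let the curve or the threefold acquire a real node, and find a disc, a sphere or a projective plane which identifies the knot.

Two further works are close to ours. Finashin and Kharlamov \cite{FK18} proved that real cubic threefolds with a marked line form $18$ deformation classes. Like them and Krasnov, we use nodal cubics, but the only classification of cubics we need is Krasnov's count of unmarked classes. D'Mello and Rani \cite{DR26} study rational knots on the quadric of signature $(3,2)$ through their projections to $\RP^3$, and list two classes in degree four. We do not use their result; the three knots of Theorem~\ref{mainB} already differ in homology.

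\section{Seifert manifolds and topological blow-ups.}\label{sec:top}

\subsection{Notation.}
As in \cite[Section~2]{Kin26}, $M(B;w_1;e;(\alpha_1,\beta_1),\dots)$ is the Seifert manifold with base orbifold $B$, fibre-orientation class $w_1$, obstruction $e$ and the indicated exceptional fibres. Our fibrations come from circle actions, so $w_1=0$. For a non-orientable total space, $e$ lies in $\Z_2$, and it plays no role if $B$ has a reflector circle or a cone point of order $2$; see \cite{Sco83}. We set
\begin{align*}
\sK_1&=M(\mathrm{Kl}^2;0;\bar1), & \sP_{2,q}&=M(\RP^2;0;0;(2,1),(q,1)),\\
\sK_2&=M(\mathrm{Kl}^2;0;0;(2,1)), & \sD_{p,q}&=M(\overline{\mathbb D^2};0;0;(p,1),(q,1)).
\end{align*}
In $\sD_{p,q}$, both pairs refer to the same orientation of the complement of the reflector torus.

We use the uniqueness of prime decompositions freely, recalling that $M\cs\sS\approx M\cs\sN$ when $M$ is non-orientable.

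\subsection{Blow-ups along knots.}
The topological blow-up $\Bl_KM$ of a $3$-manifold along a knot replaces each normal disc by a M\"obius band. The component containing $K$ becomes non-orientable, and its first Betti number modulo $2$ increases by one. For a smooth real curve $c$ in a smooth real threefold $Z$, we have $(\Bl_cZ)(\R)=\Bl_{c(\R)}Z(\R)$.

\begin{thm}[{\cite[Sections~3 and~4]{Kin26}}]\label{th:Kin}
Let $K$ be a knot in a closed connected $3$-manifold $M$.
\begin{enumerate}
\item If $K$ is trivial, then $\Bl_KM\approx M\cs\sN$. If $K$ is a line in $M=\RP^3$, then $\Bl_KM\approx\sR$.
\item Suppose that $K$ is a fibre of a Seifert fibration whose base $B$ has no reflectors. If $K$ is regular, then $\Bl_KM$ is the pullback of this fibration to $B\cs\RP^2$. If $K$ has even multiplicity, then $\Bl_KM$ is Seifert fibred, the cone point of $K$ is replaced by a reflector circle, and the other exceptional fibres are unchanged.
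\end{enumerate}
\end{thm}

\begin{lem}\label{lem:top}
Let $K$ be a knot in a closed connected orientable $3$-manifold $M$.
\begin{enumerate}
\item If $K$ meets an embedded sphere transversely in one point, then $M\approx M'\cs\sS$ with $K=\{*\}\times\S^1\subset\sS$, and $\Bl_KM\approx M'\cs\sR$.
\item If $K$ is a line in an embedded $\RP^2$, then $M\approx M'\cs\RP^3$ and $\Bl_KM\approx M'\cs\sR$.
\item If $K$ lies on a Heegaard torus and has intersection number $\pm2$ with both meridians, then $\Bl_KM\approx\sP_{2,2}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), a regular neighbourhood of the union of $K$ and the sphere is a punctured $\sS$. Blowing up $\{*\}\times\S^1$ in $\sS$ gives $\sR$. In (2), a regular neighbourhood of the plane is a punctured $\RP^3$, and Theorem~\ref{th:Kin}(1) applies. In (3), translation along $K$ extends to a circle action on both solid tori. The base is $\S^2(2,2)$ and $K$ is regular, so Theorem~\ref{th:Kin}(2) applies.
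\end{proof}

\subsection{Deformations.}\label{sec:def}
By Ehresmann's theorem, the pair $(Z(\R),c(\R))$ is constant up to diffeomorphism in a connected real projective family that is smooth \emph{along the real points}. We often use this as follows. Let $Z_0$ be a real cubic or an intersection of two quadrics, smooth at its real points, and let $c\subset Z_0$ be a real line or reduced conic. Among the equations vanishing on $c$, those defining a smooth threefold form a nonempty Zariski open set. Hence there is a nearby smooth $Z\supset c$ with $(Z(\R),c(\R))\approx(Z_0(\R),c(\R))$.

\section{Blow-ups of quadric threefolds along quartics.}

A member of Family 2.21 is the blow-up of a smooth quadric along a twisted quartic, that is, a rational normal curve in $\P^4$. Both of its extremal contractions are of this kind.

\begin{thm}\label{th:Q}
Let $X$ be a real form of a member of Family 2.21.
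\begin{enumerate}
\item If $X=\Bl_cQ$, where $Q$ has signature $(3,2)$ and $c(\R)\ne\emptyset$, then $c(\R)$ has homology class $0$, $\pm2$ or $\pm4$, and $X(\R)$ is respectively $2\sN$, $\sK_1$ or $\sK_2$.
\item If $X=\Bl_cQ$ for any other real pair $(Q,c)$, then $X(\R)$ is empty, $\S^3$ or $\sN$.
\item If complex conjugation exchanges the two contractions, then $X(\R)$ is empty, $\S^3$, $L(3,1)$ or $\SO_3/\mathfrak A_4$.
\end{enumerate}
All these possibilities occur.
\end{thm}

\subsection{A model in the variety of complete conics.}
Let $\P^5$ be the projective space of symmetric $3\times3$ matrices. The classical variety of complete conics is
\[\mathcal C=\{([A],[B])\in\P^5\times\P^5\mid AB\text{ is scalar}\}.\]
It is the graph of $A\mapsto\adj A$, and each projection is the blow-up of the Veronese surface $\{[xx^t]\}$. An element $g\in\mathrm{GL}_3$ acts by $(A,B)\mapsto(gAg^t,g^{-t}Bg^{-1})$. For symmetric matrices $F,G$ with $F$ invertible, put
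\begin{align*}
X_{F,G}&=\{\tr FA=\tr GB=0\}\subset\mathcal C,\\
Q_{F,G}&=\{\tr FA=\tr(G\adj A)=0\}\subset\P^5.
\end{align*}
The hyperplane $\tr FA=0$ cuts the Veronese surface transversely along a twisted quartic $c$, the image of the conic $x^tFx=0$. The six entries of $\adj A$ form a basis of the quadrics of this hyperplane containing $c$. Every pair $(Q,c)$ therefore arises in this way, and $X_{F,G}=\Bl_cQ_{F,G}$ when the quadric is smooth. The same holds over $\R$, since every real form of $\P^1$ is a plane conic.

If $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $GF$, consider the symmetric function
\[\delta=(\lambda_1-\lambda_2-\lambda_3)^2-4\lambda_2\lambda_3.\]

\begin{lem}\label{lem:disc}
The quadric $Q_{F,G}$ is smooth if and only if $\delta\det G\ne0$.
\end{lem}

\begin{proof}
Suppose that $F=\diag(f_i)$ and $G=\diag(g_i)$, and put $y_i=f_ia_{ii}$. Summing over cyclic permutations $(i,j,k)$, the equations become
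\begin{equation}\label{eq:Q}
y_1+y_2+y_3=0,\qquad \frac1{\det F}\sum\lambda_iy_jy_k-\sum g_ia_{jk}^2=0.
\end{equation}
On the plane $\sum y_i=0$, the form $\sum\lambda_iy_jy_k$ has discriminant $\delta$. Over $\C$ we may take $F=I$. The discriminant of the quadric is then an $\SO_3(\C)$-invariant polynomial in $G$, equal to a fixed nonzero multiple of $\delta\det G$ on diagonal matrices. Their conjugates are dense.
\end{proof}

This condition is symmetric in $F$ and $G$, and the second projection is the other contraction, onto $Q_{G,F}$. If $\lambda_i=\mu_i^2$ with $\mu_i>0$, then
\[\delta=-(\mu_1+\mu_2+\mu_3)\prod(\mu_j+\mu_k-\mu_i).\]
The admissible triples $\mu$ thus form four convex cones: $\Omega_0$, where the strict triangle inequalities hold, and $\Omega_i=\{\mu_i>\mu_j+\mu_k\}$ for $i=1,2,3$. We write $J=\diag(1,1,-1)$.

\subsection{Case of real Picard rank two.}
\begin{proof}[Proof of Theorem~\ref{th:Q}, parts (1) and (2)]
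Here $F$ and $G$ are real. If one of them is definite, the centre of one contraction has no real points. Then $X(\R)$ is the real locus of a quadric: empty, $\S^3$ or $\sN$. By \eqref{eq:Q}, these occur for $F=I$ and $G=I$, $\diag(1,1,5)$, $J$.

If $F$ is indefinite and $G$ is definite, we can diagonalise both. The $\lambda_i$ do not all have the same sign, so $\delta>0$, and \eqref{eq:Q} shows that $Q$ has signature $(4,1)$. It remains to treat the case where both matrices are indefinite, say of signature $(2,1)$. The models below show that $Q$ then has signature $(3,2)$.

\emph{Reduction to diagonal matrices.} Perturb $G$ so that the $\lambda_i$ are distinct. The eigenlines of $GF$ are then orthogonal for both $F$ and $G^{-1}$. If all three are real, both forms are positive on at least one of them. If two are conjugate, both forms are indefinite on the real plane they span, hence positive on the third eigenline. After changing basis and rescaling $G$, we may therefore assume that
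\[F=J,\qquad G=(\rho)\oplus\begin{pmatrix}b+a&d\\ d&b-a\end{pmatrix},\qquad \rho>0,\quad a^2+d^2=1+b^2.\]
Then $\delta=(\rho-2a)^2-4$. Move $(a,d)$ along its circle to $(\sqrt{1+b^2},0)$ with $a$ increasing, and keep $\rho-2a$ constant. By Lemma~\ref{lem:disc}, the quadric stays smooth. We arrive at $G=\diag(\mu_1^2,\mu_2^2,-\mu_3^2)$, and may move $\mu$ freely in its cone. Eliminating $a_{33}=a_{11}+a_{22}$, the equation of $Q$ is
\begin{equation}\label{eq:Q2}
l^2+\big((\mu_1-\mu_2)^2-\mu_3^2\big)a_{11}a_{22}+\mu_3^2a_{12}^2-\mu_2^2a_{13}^2-\mu_1^2a_{23}^2=0,
\end{equation}
where $l=\mu_2a_{11}+\mu_1a_{22}$. The knot $c(\R)$ is parametrised by $A=xx^t$ with $x=(\cos\theta,\sin\theta,1)$.

\emph{The cones $\Omega_1$ and $\Omega_2$.} They are exchanged by permuting the first two coordinates, so take $\mu=(1+2\varepsilon,1,\varepsilon)$ with $\varepsilon>0$ small. Put $l'=a_{12}+2a_{23}$. The form \eqref{eq:Q2} has two positive and three negative squares, and it is negative definite on $\{l=l'=0\}$. Hence $[l:l']\colon Q(\R)\to\RP^1$ is a sphere bundle. The knot lies in $\{l\ne0\}\approx\S^2\times\R$, and its height function is
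\[\frac{l'}{l}=\frac{\sin\theta\,(2+\cos\theta)}{1+2\varepsilon\sin^2\theta}.\]
For $\varepsilon=0$ the derivative is $2\cos^2\theta+2\cos\theta-1$, which has exactly two zeros, both simple. This persists for small $\varepsilon$. A knot in $\S^2\times\R$ with only one maximum and one minimum is trivial, so $X(\R)\approx2\sN$.

\emph{The cones $\Omega_0$ and $\Omega_3$.} Take $\mu=(1,1,t)$, with $t<2$ and $t>2$ respectively. Put
\[u=a_{11}-a_{22}+2\mathrm ia_{12},\qquad v=a_{13}+\mathrm ia_{23},\qquad w=a_{11}+a_{22}.\]
Then \eqref{eq:Q2} becomes
\[t^2|u|^2-4|v|^2+(4-t^2)w^2=0.\]
The unit circle acts by $z\cdot[u:v:w]=[z^2u:zv:w]$, and $c(\R)$ is the free orbit of $[1:1:1]$.

If $t<2$, the map $[v]\colon Q(\R)\to\RP^1$ is a sphere bundle, so $c(\R)$ has class $\pm2$. The action is free, and the orbit space is the quotient of the sphere $\{v=1\}$ by $(u,w)\mapsto(-u,-w)$. We get a principal circle bundle over $\RP^2$, nontrivial because $Q(\R)\approx\sN$. By Theorem~\ref{th:Kin}, $X(\R)\approx\sK_1$.

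If $t>2$, the sphere bundle is $[u]$, so $c(\R)$ has class $\pm4$. The orbit space is the quotient of the sphere $\{u=1\}$ by the map $(v,w)\mapsto(-\mathrm iv,-w)$ of order $4$. This is a projective plane with one cone point of order $2$, so $X(\R)\approx\sK_2$.
\end{proof}

\subsection{Case of real Picard rank one.}
\begin{lem}\label{lem:herm}
A real form as in Theorem~\ref{th:Q}(3) can be deformed to one with real locus
\[\{[A]\in\P^5(\C)\mid Ah\bar Ah\text{ is scalar},\ \ \mu_1a_{11}+\mu_2a_{22}+\mu_3a_{33}=0\},\]
where $h\in\{I,J\}$ and $\mu$ lies in one of the four cones. Every such pair $(h,\mu)$ occurs.
\end{lem}

\begin{proof}
Let $\sigma$ be the real structure on $X_\C=X_{F,G}$. Composing it with the map $(A,B)\mapsto(\bar B,\bar A)$ gives an isomorphism $X_{\bar G,\bar F}\to X_{F,G}$ compatible with the first contractions. This isomorphism comes from a linear isomorphism of the spaces $\P^4$, so it is determined by the induced map of quartics. The latter is an isomorphism of plane conics, and is induced by some $h\in\mathrm{GL}_3(\C)$. Thus
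\[\sigma(A,B)=(h\bar Bh^t,\ h^{-t}\bar Ah^{-1}).\]
As $\sigma^2=1$, the matrix $h\bar h^{-t}$ is scalar, so we can rescale $h$ to be Hermitian. A change of basis replaces $h$ by $gh\bar g^t$, so we may take $h=I$ or $h=J$. The threefold is $\sigma$-invariant exactly when $G$ is proportional to $h\bar Fh^t$, and we normalise $G=h\bar Fh^t$. Its real points are the $[A]$ with $Ah\bar Ah$ scalar and $\tr FA=0$.

It remains to make $F$ diagonal. Perturb it so that the $\lambda_i$ are distinct. The operator $GF$ is self-adjoint for the bilinear form $F$ and for the Hermitian form $h^{-1}$. If the $\lambda_i$ are real, a suitably scaled eigenbasis gives $h\in\{I,J\}$ and $F=\diag(\mu_i)$ with $\mu_i>0$. Otherwise, a suitably scaled eigenbasis gives
\[h=(1)\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad F=G=\diag(\mu_1,\nu,\bar\nu),\qquad \mu_1>0,\quad \operatorname{Re}\nu>0.\]
Here $\delta=(\mu_1^2-4(\operatorname{Re}\nu)^2)(\mu_1^2+4(\operatorname{Im}\nu)^2)$, so we may deform $\operatorname{Im}\nu$ to $0$. A real rotation in the last two coordinates then carries $h$ to $J$ and preserves $F$.
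\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Q}, part (3)]
For $u\in\S^3\subset\C^2$, write $u'=(-\bar u_2,\bar u_1)$. The symmetric $2\times2$ matrices killing $\bar u$ are the multiples of $u'u'^t$.

\emph{Case $h=I$.} We may take $A$ symmetric and unitary. Its real and imaginary parts commute, so it is diagonalised by an element of $\SO_3$.

In $\Omega_0$, take $\mu=(1,1,1)$. Then $\tr A=0$, so the eigenvalues of $A$ are the three cube roots of unity up to a common factor. Thus $\SO_3$ acts transitively on $X(\R)$. The stabiliser consists of the twelve rotations permuting the eigenlines cyclically, so $X(\R)\approx\SO_3/\mathfrak A_4$.

The other three cones are equivalent under permutations, and we take $\mu=(\varepsilon,\varepsilon,1)$. Writing $A=U^tU$ with $U$ unitary, we have $a_{33}=x^tx$ for $x=Ue_3\in\S^5$. Hence $0$ is a regular value of $a_{33}$ on the compact manifold of symmetric unitary matrices, and we may set $\varepsilon=0$ without changing the diffeomorphism type. The solutions are then
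\[A=\begin{pmatrix}\zeta u'u'^t&u\\u^t&0\end{pmatrix},\qquad (u,\zeta)\in\S^3\times\S^1.\]
Multiplying $A$ by a unit scalar $z$ sends $(u,\zeta)$ to $(zu,z^3\zeta)$. The quotient is $L(3,1)$.

\emph{Case $h=J$.} Write $A=\left(\begin{smallmatrix}S&v\\v^t&a\end{smallmatrix}\right)$. The condition $AJ\bar A=\kappa J$ reads
\[S\bar S-v\bar v^t=\kappa I,\qquad S\bar v=\bar av,\qquad |a|^2-|v|^2=\kappa.\]
Taking determinants gives $\kappa\ge0$. Thus $a=0$ would force $A=0$, and we normalise $a=1$. Write $v=ru$ with $0\le r\le1$, $u\in\S^3$ and $S\bar u=u$. If $r>0$, the vector $u$ is unique. If $r=0$, then $u\mapsto S\bar u$ is an antilinear involution, and the possible $u$ form a great circle. The equations become
\[S=uu^t+\zeta u'u'^t,\qquad |\zeta|^2=1-r^2.\]
With $p(u)=\mu_1u_1^2+\mu_2u_2^2$, the remaining equation of $X(\R)$ is
\[p(u)+\mu_3+\zeta\,p(u')=0.\]
If $p(u')=0$, then $|p(u)|=|\mu_1-\mu_2|\ne\mu_3$, and there is no solution. So $u$ determines $\zeta$, and the condition $|\zeta|\le1$ means that
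\[\Phi(u):=|p(u)+\mu_3|^2-|p(u')|^2\le0.\]
Put $u_j=x_j+\mathrm iy_j$. On $\S^3$ we have $|u_1|^4-|u_2|^4=|u_1|^2-|u_2|^2$, so $\Phi$ is the restriction of a quadratic form:
\begin{align*}
\Phi={}&\big((\mu_3+\mu_1)^2-\mu_2^2\big)x_1^2+\big((\mu_3-\mu_1)^2-\mu_2^2\big)y_1^2\\
&+\big((\mu_3+\mu_2)^2-\mu_1^2\big)x_2^2+\big((\mu_3-\mu_2)^2-\mu_1^2\big)y_2^2.
\end{align*}
In $\Omega_3$ this form is positive definite and $X(\R)=\emptyset$. In the other cones it has signature $(2,2)$. Then $X(\R)$ is obtained from the solid torus $\{\Phi\le0\}$ by collapsing a family of disjoint great circles which fill its boundary. These circles span isotropic planes of $\Phi$, so they form one ruling and are longitudes. The quotient is $\S^3$.
\end{proof}

\section{Blow-ups of the quintic del Pezzo threefold.}

We recall from \cite[Sections~6 and~7]{Kin26} that the two real forms of $V_5$ satisfy $X_5(\R)\approx\RP^3$ and $Y_5(\R)\approx\SO_3/\mathfrak S_4$. Their automorphism groups are $\mathrm{PGL}_2(\R)$ and $\SO_3$. Blowing up any real line of $X_5$ gives the real locus $\sR$.

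\begin{thm}\label{th:V5}
Let $Z\in\{X_5,Y_5\}$, let $c\subset Z$ be a smooth real curve, and let $X=\Bl_cZ$.
\begin{enumerate}
\item Let $c$ be a twisted cubic. If $Z=X_5$, then $X(\R)\approx\sR$. If $Z=Y_5$, then $X(\R)$ is $\sD_{2,3}$ or $\sD_{3,4}$. All three occur.
\item Let $c$ be a conic with real points. Then $X(\R)$ is $\RP^3\cs\sN$ if $Z=X_5$, and $\sP_{2,4}$ if $Z=Y_5$.
\end{enumerate}
\end{thm}

\subsection{The space of real twisted cubics.}
Let $E$ be a real three-dimensional space with a nondegenerate quadratic form. Identify $S^2E$ with the self-adjoint endomorphisms of $E$, let $\omega\in S^2E$ be the identity, and put $V=S^2E/\R\omega$. The variety of commuting planes
\[Z=\{U\in\Gr(2,V)\mid [U,U]=0\}\]
is a model of $V_5$; see \cite{IM05}. The orthogonal group acts on it, so $Z=Y_5$ for a definite form and $Z=X_5$ for an indefinite one. Recall that $Z$ is an intersection of quadrics and contains no plane.

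Since $\omega$ has rank $3$, the surface $\Sigma=\{[x^2]\}\subset\P(V)$ is an isomorphic projection of the Veronese surface. It consists of the endomorphisms with a quadratic minimal polynomial. Any other $[A]$ lies in exactly one commuting plane, namely $\varphi(A)=\langle A,A^2\rangle$. The rational map $\varphi\colon\P(V)\dashrightarrow Z$ is given by the cubics $A\wedge A^2$, whose common zero set is $\Sigma$.

Let $\mathbb G$ be the $6$-manifold of real lines in $\P(V)$, and let $\mathbb G_0$ be the open set of lines missing $\Sigma(\R)$. The next lemma is a real version of the known parametrisation of cubics in $V_5$ by a Grassmannian \cite{San14}.

\begin{lem}\label{lem:cubics}
For $W\in\mathbb G_0$, the map $\varphi$ induces an isomorphism of $W$ onto a twisted cubic if $W\cap\Sigma=\emptyset$, and onto a line otherwise. Every real twisted cubic in $Z$ arises in this way. Moreover, $\mathbb G_0$ has at most two connected components.
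\end{lem}

\begin{proof}
The base divisor of $\varphi|_W$ has no real points, so it has degree $0$ or $2$. In the second case we get a line. In the first case $\varphi|_W$ is injective: if two distinct points had the same image $U$, then $W=\P(U)$ and $\varphi|_W$ would be constant. The image is therefore a cubic curve, and it is twisted because $Z$ contains no plane cubic.

Conversely, let $c\subset Z$ be a real twisted cubic. The tautological subbundle restricts to $c_\C$ as $\mathcal O\oplus\mathcal O(-3)$ or $\mathcal O(-1)\oplus\mathcal O(-2)$. The commuting planes containing a fixed vector form a linear subspace of $Z$, hence a point or a line. This excludes the first splitting. In the second, the unique subbundle $\mathcal O(-1)$ identifies $c$ with a real line $W\subset\P(V)$. As $\Sigma$ contains no line, the inverse map is $\varphi|_W$. It has degree $3$, so $W\cap\Sigma=\emptyset$.

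For the last assertion, let $\mathbb G_2\subset\mathbb G$ consist of the lines meeting $\Sigma$ with length at least two. It is closed of dimension at most $4$, so $\mathbb G\setminus\mathbb G_2$ is connected. In this manifold, the lines meeting $\Sigma$ form a smooth closed hypersurface $\mathbb G_1$. It suffices to prove that $\mathbb G_1$ is connected, since its complement then has at most two components and is dense in $\mathbb G_0$.

The point of intersection defines an open surjection $\mathbb G_1\to\Sigma(\R)\approx\RP^2$. Consider a point $[e^2]$ with $e$ non-isotropic, and put $E'=e^\perp$, with identity $\omega'$. Then $V/\R e^2=(S^2E'/\R\omega')\oplus E'$. Projection from $[e^2]$ sends $(y+te)^2$ to $(y^2,2ty)$, so the closure of the image of $\Sigma$ is the irreducible cubic surface $\{u\wedge v^2=0\}$. The fibre of $\mathbb G_1$ over $[e^2]$ is its complement in $\RP^3$. This is the image of $\{u\wedge v^2>0\}$, a bundle of half-planes over $E'\setminus\{0\}$, and so it is connected. Finally, an open surjection onto a connected space has connected source if its fibres over a dense subset are connected.
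\end{proof}

\subsection{Computation of the topology.}\label{sec:W}
Given a basis of $E$, put
\[W_2=\P\langle e_1e_3,\ e_2e_3\rangle,\qquad W_4=\P\langle e_1^2-e_2^2,\ e_1e_2\rangle.\]

\begin{proof}[Proof of Theorem~\ref{th:V5}]
By Lemma~\ref{lem:cubics}, the knot $\varphi(W(\R))$ varies by isotopy as $W$ moves in $\mathbb G_0$. Each component of $\mathbb G_0$ contains lines disjoint from $\Sigma$. For (1), it is therefore enough to examine two lines in different components.

Suppose that $E$ is Euclidean, with orthonormal basis $(e_i)$. A real commuting plane is determined by its unordered triple of eigenlines. The rotations about $e_3$ give a Seifert fibration of $Z(\R)=\SO_3/\mathfrak S_4$. It is the unit tangent bundle of $\S^2(2,3,4)$, so its exceptional fibres are $(2,1),(3,1),(4,1)$ for a suitable orientation. The sets $W_2(\R)$ and $W_4(\R)$ are orbits of these rotations, and they miss $\Sigma(\R)$. The eigenlines of $e_1e_3$ are spanned by $e_1\pm e_3$ and $e_2$; those of $e_1^2-e_2^2$ are the coordinate axes. Hence $\varphi(W_n(\R))$ is the fibre of multiplicity $n$. Theorem~\ref{th:Kin} gives $\sD_{3,4}$ for $W_2$ and $\sD_{2,3}$ for $W_4$. These manifolds have different hyperbolic base orbifolds, so they are distinct, and the two lines lie in different components.

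Suppose now that $E$ has signature $(2,1)$. For $W\in\mathbb G_0$, with underlying plane $\widehat W\subset V$, the rule $[x]\mapsto x^2$ defines a map from $\RP^2$ to the $2$-sphere of rays in $V/\widehat W$. Its degree modulo $2$ is locally constant in $W$; this is the Kronecker invariant used in \cite{DIK08}. Take $W=W_4$ in a basis for which $\omega=\alpha e_1^2+\beta e_2^2+e_3^2$ and $\alpha+\beta\ne0$. The map is
\[x\longmapsto\big(x_1x_3,\ x_2x_3,\ x_1^2+x_2^2-(\alpha+\beta)x_3^2\big).\]
It has no nontrivial real zero. The ray $(0,0,-1)$ has one regular preimage if $\alpha+\beta>0$, and none otherwise. Bases with $(\alpha,\beta)=(2,-1)$ and $(1,-2)$ thus give lines in different components. Both lines contain the points $[(e_1\pm\mathrm ie_2)^2]$ of $\Sigma$, so $\varphi$ maps them onto lines of $X_5$. The blow-up is $\sR$ in both cases.

In (2), $X$ belongs to Family 2.22 and $X(\R)$ is non-orientable. By \cite[Section~5]{Kin26}, it is $\RP^3\cs\sN$ or $\sP_{2,4}$, and the threefolds of the second kind form a connected family. The blow-down is surjective on fundamental groups. The binary octahedral group $\pi_1(Y_5(\R))$ is non-abelian and its only involution is central, so it is not a quotient of $\Z_2*\Z$. Hence $Y_5$ always gives $\sP_{2,4}$.

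Smooth real conics exist on $Y_5$: intersect it with $\Gr(2,V')$ for a general hyperplane $V'\subset V$. They have real points, since $Y_5(\R)$ is not among the real loci of Family 2.22. The connected family above thus consists of blow-ups of $Y_5$, and $X_5$ gives $\RP^3\cs\sN$.
\end{proof}

\section{Blow-ups of intersections of two quadrics.}

Let $Z\subset\P^5$ be a smooth real intersection of two quadrics, with $M=Z(\R)\ne\emptyset$. We use one consequence of Krasnov's classification \cite[Theorem~5.4]{Kra18}, recorded in \cite[Section~11]{HT21}: \emph{if $Z$ contains no real line, then $M$ is $\S^3$, $\S^3\sqcup\S^3$ or $\sS$, and all three cases occur.}

\begin{thm}\label{th:V4}
The blow-up of $Z$ along a real line has real locus $\sT$ or $\sR\cs k\sN$ with $0\le k\le2$. The blow-up along a smooth real conic has one of the following real loci:
\begin{enumerate}
\item $M$ or $M\cs\sN$, where $M\in\{\S^3,\ \S^3\sqcup\S^3,\ \sS,\ 2\sS,\ 3\sS,\ L(4,1)\}$;
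\item $\sR\cs k\sN$ or $\sP_{2,2}\cs k\sN$ with $0\le k\le2$, or $\sT$.
\end{enumerate}
All these possibilities occur.
\end{thm}

\subsection{Projection from a line.}
Let $\ell\subset Z$ be a real line, with coordinates $[s:t]$. The equations of $Z$ take the form
\[sl_1+tl_2+q=sl_3+tl_4+q'=0,\]
where the $l_i$, $q$ and $q'$ are forms in the four other coordinates. We call $\ell$ \emph{ordinary} if the $l_i$ are independent. This can be arranged by a small perturbation of $Z$, even while keeping a second line which meets $\ell$.

We recall some classical facts; see \cite{IP99,HT21}. The lines of $Z_\C$ form a smooth irreducible surface, and the general one is ordinary. If $\ell$ is ordinary, projection from $\ell$ identifies $\Bl_\ell Z$ with $\Bl_\Gamma\P^3$, where $\Gamma$ is a smooth curve of genus $2$ and bidegree $(2,3)$ on the quadric $l_1l_4=l_2l_3$. The exceptional divisor over $\ell$ maps isomorphically onto this quadric, and its fibres become the trisecants of $\Gamma$. The exceptional fibres over $\Gamma$ are the other lines of $Z$ meeting $\ell$. Every smooth real curve of this bidegree occurs.

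Let $\mathcal H$ be the real locus of the quadric. We use a basis of $H_1(\mathcal H;\Z)$ in which the trisecant ruling is $(1,0)$ and the bisecant ruling is $(0,1)$. The torus $\mathcal H$ divides $\RP^3$ into solid tori $U_-$ and $U_+$, with meridians $(1,-1)$ and $(1,1)$.

By Harnack's inequality, $\Gamma(\R)$ has at most three components. Suppose that $n$ of them are essential in $\mathcal H$, of class $(x,y)$; the others are called ovals. Intersecting with the rulings gives $n|y|\in\{1,3\}$ and $n|x|\in\{0,2\}$. The bisecants also show that ovals are not nested, and that there are none if $x\ne0$. Up to the signs of the generators, this leaves the following types:
\begin{itemize}
\item[$(A_k)$] one component of class $(0,1)$ and $k\le2$ ovals;
\item[$(B)$] a single component, of class $(2,1)$ or $(2,3)$;
\item[$(C)$] three components of class $(0,1)$.
\end{itemize}

All types occur. Indeed, consider $s^2f(z)+t^2g(z)=0$, where $f$ and $g$ are binary cubics with six distinct roots. Over an interval on which $fg\le0$ lies an oval if both endpoints are roots of the same cubic, and a circle of class $(0,1)$ otherwise. Suitable orderings of the roots give $(A_0)$, $(A_1)$, $(A_2)$ and $(C)$. Perturbing $(z_0^2+z_1^2)(2stz_0-(s^2-t^2)z_1)=0$ gives $(B)$ with class $(2,1)$.

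\subsection{Case of degree $d=1$.}
\begin{proof}[Proof of Theorem~\ref{th:V4} for lines]
In types $(A_k)$ and $(B)$, the essential component has intersection number $\pm1$ with the meridian of $U_+$. It is thus isotopic to the core of $U_+$, which is a line. The ovals bound disjoint discs avoiding it. Theorem~\ref{th:Kin} gives $\sR\cs k\sN$ and $\sR$ respectively. In type $(C)$, the link is isotopic to three fibres of the circle bundle $\RP^3\to\S^2$ of Euler number $2$. The pullback of this bundle to $\S^2\cs3\RP^2$ is trivial, so the blow-up is $\sT$.
\end{proof}

\subsection{Smoothings of two lines.}
Let $\ell$ be ordinary, and let $m\subset Z$ be the real line corresponding to a point $p\in\Gamma(\R)$. Replacing the crossing of $\ell(\R)\cup m(\R)$ by two arcs of a hyperbola, in the plane of the two branches, gives one of two knots in $M$. We call them the \emph{smoothings} of $\ell\cup m$.

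\begin{prop}\label{prop:smoothings}
The manifold $M$ and its blow-ups along the two smoothings are as follows.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{Type}&M&\text{Blow-ups}\\ \hline
(A_k),\ p\text{ on an oval}&(k+1)\sS&\sR\cs k\sN\ \text{ for both}\\
(A_k),\ p\text{ not on an oval}&(k+1)\sS&M\cs\sN\ \text{ and }\ \sP_{2,2}\cs k\sN\\
(B)&L(4,1)&M\cs\sN\ \text{ and }\ \sP_{2,2}\\
(C)&\mathbb T^3&\sT\ \text{ for both}
\end{array}\]
\end{prop}

\begin{proof}
\emph{The exterior of $\ell$.} The exterior $Y$ of $\ell(\R)$ in $M$ is obtained by cutting $\Bl_{\Gamma(\R)}\RP^3$ along the strict transform of $\mathcal H$. Use polar coordinates $(\rho,\theta)$ transverse to $\Gamma(\R)$, with $\mathcal H=\{\theta\in\pi\Z\}$. They widen each component of $\Gamma(\R)$ into an annulus $\{\rho=0\}$ in $\partial U_+$ and another in $\partial U_-$. We obtain $Y$ by gluing these annuli through $\theta\mapsto\theta+\pi$.

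The torus $T=\partial Y$ is a double cover of $\mathcal H$. A path on $T$ passes between $\partial U_+$ and $\partial U_-$ whenever its projection crosses $\Gamma(\R)$. We identify $H_1(T;\Z)$ with its image in $H_1(\mathcal H;\Z)$, so that intersection numbers on $T$ are halves of determinants. The meridians of $\ell(\R)$ are the preimages of the trisecants, and have class $(2,0)$. The line $m$ meets $Y$ in the arc $\alpha$ which crosses the annulus over $p$. Its endpoints $p',p''$ are the two points of $T$ above $p$.

\emph{The two smoothings.} Let $\beta\subset\mathcal H$ be a simple closed curve of class $(1,1)$ through $p$. It has odd intersection with $\Gamma(\R)$. Its preimage in $T$ is therefore a circle, divided by $p',p''$ into two arcs $\gamma_1,\gamma_2$. We claim that the smoothings are isotopic to $\alpha\cup\gamma_1$ and $\alpha\cup\gamma_2$.

After an isotopy of $\beta$ fixing $p$, we may assume that it crosses the trisecant through $p$ only at $p$. Cut the tubular neighbourhood of $\ell(\R)$ along the meridian disc having a segment of $m(\R)$ as a diameter. In the resulting cylinder, each smoothing is an unknotted arc from the copy of $p'$ at one end to the copy of $p''$ at the other. The arcs $\gamma_1,\gamma_2$ lie on the boundary of the cylinder and have the same respective endpoints. This proves the claim. In particular, $M$ and its pair of smoothings depend only on the isotopy class of $(\Gamma(\R),p)$ in $\mathcal H$.

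\emph{The manifold $M$ in types $(A_k)$ and $(B)$.} Let $\eta$ be the class of the essential component, and put $b=(1,1)$, so that $b\cdot\eta=\pm1$. Choose $a=\pm(1,-1)$ with $a\cdot\eta=j\,(b\cdot\eta)$ and $j>0$. There is a meridian disc of $U_-$ meeting $\Gamma(\R)$ in exactly $j$ points. Through these points choose $j$ disjoint meridian discs of $U_+$, each meeting $\Gamma(\R)$ once. In $Y$, all these discs glue along arcs to a properly embedded disc. Its boundary keeps its direction across $\Gamma(\R)$ on passing from one disc to the next, so it has class $a+jb$:
\[\begin{array}{c|ccc}\eta&(0,1)&(2,1)&(2,3)\\ \hline a+jb&(2,0)&(2,4)&(6,4).\end{array}\]

In type $(A_k)$ this is a meridian of $\ell(\R)$, so $\ell(\R)$ meets a sphere once. By Lemma~\ref{lem:top}(1), $M\approx M'\cs\sS$ and $T$ is a Heegaard torus of the summand $\sS$. The case of lines gives $M'\cs\sR\approx\sR\cs k\sN$. Since $M$ is orientable, $K_Z$ being divisible by two, we get $M'\approx k\sS$.

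In type $(B)$, the solid torus $U_+$ is attached along one longitudinal annulus, so $Y$ is a solid torus. Its meridian $a+jb$ has intersection number $\pm4$ with $(2,0)$ on $T$. Hence $M\approx L(4,1)$.

\emph{The knots in types $(A_k)$ and $(B)$.} If $p$ lies on an oval, this oval bounds a disc in each of $U_\pm$. The two discs form a sphere in the interior of $Y$ which crosses $\alpha$ once. Lemma~\ref{lem:top}(1) then applies to both smoothings.

Otherwise, take for $\beta$ the boundary of a meridian disc of $U_+$ meeting $\Gamma(\R)$ only at $p$. In $Y$ this disc has boundary $\alpha\cup\gamma_1$, say. So one smoothing is trivial. Pushing $\alpha$ across the disc carries the other smoothing to $\gamma_1\cup\gamma_2\subset T$, of class $(2,2)$. This class has intersection number $\pm2$ on $T$ with each of $(2,0)$, $(2,4)$ and $(6,4)$. We conclude by Lemma~\ref{lem:top}(3).

\emph{Type $(C)$.} There is only one isotopy class of $(\Gamma(\R),p)$, so one example suffices. Identify $\R^6$ with $\C^3$ and consider
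\[Z_0=\{|z_1|^2=|z_2|^2=|z_3|^2\},\qquad \ell=\{[z:z:z]\},\qquad m=\{[z:z:\bar z]\}.\]
The real locus is a $3$-torus, along which $Z_0$ is smooth. The two lines cross once on the subtorus $\{z_1=z_2\}$. Both smoothings are essential simple curves on this subtorus, so they are isotopic to circle subgroups. Their blow-ups are $\sT$. Perturb $Z_0$ as in Section~\ref{sec:def}, making $\ell$ ordinary. The result has type $(C)$, since no other type has $M\approx\mathbb T^3$.
\end{proof}

\subsection{Case of degree $d=2$.}
Let $c\subset Z$ be a smooth real conic, spanning a plane $\Pi$, and let $X=\Bl_cZ$. As $Z$ contains no plane, $Z\cap\Pi=c$ and exactly one quadric $Q_0$ of the pencil contains $\Pi$. After a small perturbation we assume that $Q_0$ is smooth. The following lemma is an elementary case of the analysis of conic bundles in \cite{Kol99}.

\begin{lem}\label{lem:fold}
If no real line of $Z$ meets $c$, then each component of $X(\R)$ is a circle bundle over $\RP^2$ or a connected sum of copies of $\S^3$, $\sS$ and $\sN$.
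\end{lem}

\begin{proof}
Projection from $\Pi$ is a conic bundle $X\to\P^2$, and every line in a fibre meets $c$. Each singular real fibre is thus a pair of distinct conjugate lines. Near its real point, the map has the form $(x,y,s)\mapsto(x^2+y^2,s)$. A component of $X(\R)$ is therefore a circle bundle over a compact connected subsurface of $\RP^2$, with the circles over the boundary collapsed. If the boundary is nonempty, cut the subsurface into a disc along disjoint arcs. The preimages of the arcs are spheres which cut the component into a punctured $\S^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:V4} for conics]
We first describe the smooth real conics close to a real conic $c_0\subset Z$ made of two distinct lines. Near the singular point, linear projection to the tangent space is a chart of the threefold in which these conics remain planar. If the two lines are real, nearby conics are therefore smoothings of $c_0$. If they are conjugate, nearby conics have empty real locus or are small ellipses, hence trivial knots. In each case both alternatives are realised on small deformations of $Z$. Indeed, write $Z=\{q_0=q_1=0\}$ with $q_0$ vanishing on the plane of $c_0$, and replace $q_1$ by $q_1\pm\varepsilon x_0^2$, where $x_0$ is nonzero at the singular point.

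A conic without real points meets no real line. By Lemma~\ref{lem:fold}, it cannot exist if $M\approx\mathbb T^3$. By the previous paragraph, such a $Z$ contains no pair of intersecting conjugate lines either.

Suppose that $Z$ contains a real line. Then its real lines form a surface, so one of them is ordinary. The real planes of $Q_0$ in the family of $\Pi$ form an $\RP^3$, and every line of $Q_0$ lies in exactly one plane of this family. If a plane cuts $Z$ in a double line, that line is not ordinary. These planes therefore form a subset of dimension at most one. Avoiding it, join $\Pi$ to a plane containing an ordinary real line, and stop at the first singular conic. This deforms $c$ to a conic close to two distinct lines. Proposition~\ref{prop:smoothings} and the two previous paragraphs show that $X(\R)$ is in the list.

Suppose that $Z$ contains no real line. If $c(\R)=\emptyset$, then $X(\R)=M$. Otherwise, the component $\S^3$ or $\sS$ containing $c(\R)$ becomes non-orientable, with first Betti number modulo $2$ equal to $1$ or $2$. The non-orientable circle bundles over $\RP^2$ are $\sN$ and $\sR$. By Lemma~\ref{lem:fold}, we get $\sN$ in the first case, and $2\sN$ or $\sR$ in the second.

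It remains to realise the list. For (1), we need two conjugate lines through a real point. If $Z$ has no real line, take any line through a real point together with its conjugate. In type $(A_k)$, or type $(B)$ with class $(2,1)$, consider the degree-three map $\Gamma\to\ell$. If all its fibres over real points consisted of real points, it would restrict to an unramified triple cover of $\ell(\R)$. But it has degree $\pm1$ on the essential component and $0$ on the ovals. So some real fibre contains two conjugate points, which give the required lines.

Proposition~\ref{prop:smoothings} realises all of (2) except $\sR$. For this last manifold, take
\[Z_0=\{x_0^2=x_1^2+x_2^2=x_3^2+x_4^2+x_5^2\},\qquad \Pi=\{x_3=x_1,\ x_4=x_2,\ x_5=0\}.\]
Then $Z_0(\R)=\S^1\times\S^2$, and the conic is a section over $\S^1$. Apply Section~\ref{sec:def} and Lemma~\ref{lem:top}(1).
\end{proof}

\section{Blow-ups of cubic threefolds.}

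\begin{thm}\label{th:V3}
The real loci of the blow-ups of smooth real cubic threefolds along real lines are exactly
\[\sR\cs k\sN\ \ (0\le k\le5),\qquad \sR\cs\RP^3\cs k\sN\ \ (0\le k\le4),\qquad \sR\sqcup\S^3,\qquad \sD_{2,2},\qquad \sD_{2,4}.\]
\end{thm}

We use Krasnov's theorem that \emph{the space of smooth real cubic threefolds has exactly nine connected components} \cite{Kra06}. We also use that the Fano surfaces of lines form a smooth proper family over this space \cite{CG72}. In particular, a real line can be followed along any path of smooth real cubics. The real loci of these cubics are orientable, as the canonical class is divisible by two.

\subsection{Representatives of the nine classes.}
Let $q=x_1^2+x_2^2+x_3^2-x_4^2$. Let $f$ be a real cubic form such that $\Gamma=\{q=f=0\}\subset\P^3$ is smooth. This curve has genus $4$, and its real locus consists of $j\le5$ ovals on the sphere $\{q=0\}$. Every value $0\le j\le5$ is obtained by perturbing a union of three plane sections. For $j\le3$ take sections with disjoint, possibly empty, real loci. For $j=4$ take $x_1x_2x_3=0$. For $j=5$ take the boundaries of three caps which overlap in pairs but have no common point. Put
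\[Z_t=\{x_0q+f=tx_0^3\}\subset\P^4.\]
The cubic $Z_0$ has a single node $o=[1:0:0:0:0]$, and $\Bl_oZ_0=\Bl_\Gamma\P^3$. For small $t\ne0$, the cubic $Z_t$ is smooth; we say that it is of \emph{nodal type}.

The manifold $Z_0(\R)\setminus\{o\}$ has two ends, each of the form $\S^2\times\R$. We obtain $Z_t(\R)$ by capping them off if $t<0$, and by joining them if $t>0$. For $j=0$, projection identifies $Z_0(\R)\setminus\{o\}$ with the complement of the sphere in $\RP^3$. In general, deform $f$ near the sphere among smooth functions so as to remove the ovals one at a time, innermost first. Each removal is a Morse modification of the hypersurface, with local model $x_0q\pm(u^2+v^2)=\varepsilon$. Read backwards, it attaches a tube $\S^2\times[0,1]$ from $\{q>0\}$ to $\{q<0\}$. Consequently,
\begin{equation}\label{eq:cubic}
Z_t(\R)\approx\begin{cases}
\RP^3\cs j\sS,&t>0,\\
\RP^3\cs(j-1)\sS,&t<0,\ j\ge1,\\
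\RP^3\sqcup\S^3,&t<0,\ j=0.
\end{cases}
\end{equation}

We also need Cartan's isoparametric cubic \cite{Car39}, which is $Z_*=\{\det A=0\}$ in the projective space of traceless symmetric $3\times3$ matrices. Its real locus is the $\SO_3$-orbit of the smooth point $[\diag(1,-1,0)]$, whose stabiliser is dihedral of order $8$. In particular, $\pi_1(Z_*(\R))$ has order $16$.

\begin{lem}\label{lem:nine}
Eight of the nine deformation classes contain cubics of nodal type. The ninth contains all smooth cubics sufficiently close to $Z_*$.
\end{lem}

\begin{proof}
Formula \eqref{eq:cubic} gives seven different real loci, and $Z_*(\R)$ is an eighth. By Krasnov's theorem, it suffices to find two cubics of nodal type with real locus $\RP^3\cs3\sS$ which are not deformation equivalent.

Let $\sigma$ be complex conjugation. On the middle homology modulo $2$ of $Z_t(\C)$ or $\Gamma(\C)$, consider the symmetric form $(x,y)\mapsto x\cdot(y+\sigma y)$. Denote it by $B_Z$ or $B_\Gamma$. Whether $B_Z$ is alternating is a deformation invariant. We use standard facts from \cite[Chapter~3]{Man20}: for $j\ge1$, the form $B_\Gamma$ has rank $5-j$, and it is alternating if $\Gamma(\R)$ divides $\Gamma(\C)$. Moreover, the total Betti numbers modulo $2$ of $Z_t(\C)$ and $\RP^3\cs3\sS$ are $14$ and $10$. For this real locus, the Borel--Swan inequality thus gives $\operatorname{rk}B_Z\le2$.

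Let $U$ be the complement of a small ball around $o$ in $Z_0(\C)$. It embeds equivariantly in $Z_t(\C)$ and in $(\Bl_\Gamma\P^3)(\C)$. The map
\[H_3(U;\Z_2)\longrightarrow H_3((\Bl_\Gamma\P^3)(\C);\Z_2)\simeq H_1(\Gamma(\C);\Z_2)\]
is onto, because the exceptional quadric over $o$ has $H_1=0$. The forms $B_Z$ and $B_\Gamma$ pull back to the same form on $H_3(U;\Z_2)$.

For $j=4$ and $t<0$, the form $B_\Gamma$ has rank one. Hence neither it nor $B_Z$ is alternating. Now take $t>0$, with $\Gamma$ close to three parallel circles. Every real plane through their axis meets $\Gamma$ in six real points, so $\Gamma$ is dividing. Thus $B_Z$ restricts to an alternating form of rank two on the image of $H_3(U;\Z_2)$. Since $\operatorname{rk}B_Z\le2$, this image and the radical span the whole space, and $B_Z$ is alternating.
\end{proof}

\subsection{The real lines.}
\begin{proof}[Proof of Theorem~\ref{th:V3}]
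Let $\ell$ be a real line on a smooth real cubic $Z$. By Lemma~\ref{lem:nine}, $(Z,\ell)$ is deformation equivalent to each pair of a sequence in which the cubics tend to $Z_*$, or are the $Z_t$ with $t\to0$ of fixed sign. Passing to a subsequence, the lines converge to a real line $\ell_0$ of the limit cubic.

\emph{Cartan's cubic.} Here $(Z(\R),\ell(\R))\approx(Z_*(\R),\ell_0(\R))$. After a rotation, $\ell_0$ is spanned by $A=\diag(1,-1,0)$ and some $B$. The linear term of $\det(A+sB)=0$ gives $b_{33}=0$. Subtracting a multiple of $A$, we may assume that $B$ has zero diagonal. Then
\[\det(A+sB)=s^2(b_{13}^2-b_{23}^2)+2s^3b_{12}b_{13}b_{23}.\]
So either $b_{13}=b_{23}=0$, or $b_{12}=0$ and $b_{13}=\pm b_{23}$. Up to rotation, $\ell_0$ is therefore one of the lines $W_4$, $W_2$ of Section~\ref{sec:W}. The rotations about $e_3$ fibre $Z_*(\R)$ over $\S^2(2,2,4)$, and $W_n(\R)$ is a fibre of multiplicity $n$. Theorem~\ref{th:Kin} gives $\sD_{2,2}$ and $\sD_{2,4}$. Both occur by Section~\ref{sec:def}.

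\emph{Nodal type, with $o\in\ell_0$.} The line $\ell_0$ lies on the cone $q=0$, so it crosses the hyperplane $x_4=0$ transversely at $o$. A nearby line on $Z_t$ crosses this hyperplane exactly once, near $o$. Near $o$, the section $Z_t(\R)\cap\{x_4=0\}$ is empty or a small sphere. The line thus meets a sphere transversely in one point.

\emph{Nodal type, with $o\notin\ell_0$.} It suffices to study $\ell_0(\R)$ in $Z_0(\R)\setminus\{o\}$. The projection of $\ell_0$ is a real line $L\subset\P^3$ on which $q$ divides $f$. Note that $q|_L\ne0$, as the quadric contains no real line. So $q|_L$ defines a real effective divisor $D$ of degree two on $\Gamma$. Conversely, every such $D$ spans a real line on which $-f/q$ is a linear form. Its graph is a line $\ell_D\subset Z_0\setminus\{o\}$ depending continuously on $D$.

Suppose that $D$ consists of points on two different ovals. The lines joining $o$ to one of these ovals sweep out an annulus in $Z_0(\R)\setminus\{o\}$, running from one end to the other. Close it up with a disc in each end. The resulting sphere meets $\ell_D(\R)$ once, and transversely because $q|_L$ has simple zeros.

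In all other cases, $D$ can be moved to a pair of conjugate non-real points. Then $q$ is positive on $L(\R)$, so $L(\R)$ lies in a projective plane on which $q$ is positive. The graph of $-f/q$ over this plane is an embedded $\RP^2$ containing $\ell_D(\R)$ as a line.

Thus, for cubics of nodal type, part (1) or part (2) of Lemma~\ref{lem:top} always applies. If $Z(\R)\approx\RP^3\cs k\sS$, they give respectively $\sR\cs\RP^3\cs(k-1)\sN$, with $k\ge1$, and $\sR\cs k\sN$. If $Z(\R)$ is disconnected, only (2) is possible, and it gives $\sR\sqcup\S^3$.

Finally, given $D$, add a linear form to $x_0$ so that $\ell_D\subset\{x_0=0\}$. This changes $f$ by a multiple of $q$, and then $\ell_D\subset Z_t$ for all $t$. Conjugate pairs $D$ exist for all $j$, and pairs on different ovals exist for $j\ge2$. By \eqref{eq:cubic}, every manifold in the statement occurs.
\end{proof}

\section{Proof of Theorem~\ref{main}.}

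By the classification of Mori and Mukai \cite{MM81}, $X_\C$ belongs to one of the twelve families of Table~\ref{tab}. Family 2.21 is settled by Theorem~\ref{th:Q}. In every other family, the two extremal contractions have different types or different targets. Conjugation cannot exchange them, so the blow-down indicated in the table is defined over $\R$. Its target has a real point, and is therefore $\P^3_\R$, a real quadric, $X_5$, $Y_5$, an intersection of two real quadrics, or a real cubic.

Theorems~\ref{th:V5}, \ref{th:V4} and~\ref{th:V3} give the rows 2.20, 2.19, 2.16 and 2.11. The last seven rows are the results of \cite[Sections~5 and~6]{Kin26}. To these we add $\S^3$ in Family 2.29, obtained from a conic without real points on a quadric of signature $(4,1)$.

The prime summands that appear are:
\begin{itemize}
\item $\S^3$, $\RP^3$, $L(3,1)$, $L(4,1)$ and $\SO_3/\mathfrak A_4$, which are spherical;
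\item $\sS$, $\sN$ and $\sR$, modelled on $\S^2\times\R$;
\item $\sK_1$, $\sP_{2,2}$ and $\sD_{2,2}$, which are flat;
\item $\sK_2$, $\sP_{2,4}$, $\sD_{2,3}$, $\sD_{2,4}$, $\sD_{3,4}$ and $\sT$, modelled on $\mathbb H^2\times\R$.
\end{itemize}
Within the first two groups, the fundamental group and orientability distinguish the manifolds. The flat ones have first homology $\Z^2$, $\Z\oplus\Z_4$ and $\Z\oplus\Z_2^2$. Those in the last group are distinguished by their base orbifolds \cite{Sco83}. By uniqueness of prime decompositions, the table contains $36$ connected and $3$ disconnected diffeomorphism types. \qed

\end{document}
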